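# Planar connectivity augmentation is NP-complete: one reduction from vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya et al. proved that it is NP-complete to decide whether a given number of new edges can make a $c$-connected planar graph $k$-connected, for $2\le c<k\le 5$. This holds for planar, plane and straight-line augmentations, and also when one crossing per edge is allowed. We give a short proof of the whole theorem by a single reduction from planar vertex cover. The construction is uniform in $k$, and the same instance serves in every setting. Changing one constant extends the theorem to any fixed number of crossings per edge.

## 1. Introduction

In the *$c\to k$ augmentation problem* we are given a $c$-connected planar graph $G$ and an integer $\tau$. We ask whether some set $F$ of at most $\tau$ new edges makes $G+F$ $k$-connected. There are five settings.

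* **Abstract.** $G+F$ must be planar.
* **Topological, plane or 1-plane.** $G$ comes with a crossing-free drawing. It must be extended to a drawing of $G+F$ with no crossings, or with at most one crossing per edge, respectively.
* **Geometric, plane or 1-plane.** The same, with vertices in general position and all edges straight.

**Theorem 1** (Akitaya, Dallant, Demaine, Kaufmann, Kleist, Stock, Tóth and Ueckerdt [1]). *For $2\le c<k\le5$, the $c\to k$ augmentation problem is NP-complete in each of the five settings.*

**Previous work.** Kant and Bodlaender [7] proved that planar biconnectivity augmentation is NP-hard. Rutter and Wolff [9] treated edge-connectivity and geometric variants. Hartmann, Rollin and Rutter [6] classified the variants in which the result must also be regular. For recent polynomial cases, see Dehaleesan, Khan and Misra [3].

The only proof of Theorem 1 that we know is the original one. It consists of three reductions from planar 3-SAT, one for each $k$. Each has its own variable, literal and clause gadgets, which are modified for the 1-plane settings. The lemmas for $k=5$ are stated by analogy with those for $k=4$.

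**What is new.** We derive Theorem 1 from one exact formula. Write $\operatorname{vc}(\Gamma)$ for the minimum size of a vertex cover of $\Gamma$.

**Theorem 2.** *Let $k\in\{3,4,5\}$, and let $\Gamma$ be a connected simple planar graph with at least one edge. Put $N=4|E(\Gamma)|-|V(\Gamma)|$. In polynomial time one can construct a $(k-1)$-connected plane straight-line graph $G$, in general position, such that in each of the five settings the minimum number of new edges that make $G$ $k$-connected is*
$$N+\operatorname{vc}(\Gamma).$$

The proof has two steps. In Section 2 we encode vertex cover by the *edge* cuts of a plane *multigraph*, where $k$ affects only the edge multiplicities. In Section 3 we turn edge cuts into vertex cuts by replacing every node with a 5-connected triangulated disc. The same discs make crossings useless, and they fix the embedding up to symmetry. Section 5 extends the theorem to $\ell$ crossings per edge for every fixed $\ell$; the hardness theorem of [1] covers $\ell\le1$.

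Two ideas come from earlier work. Encoding a binary choice by two alternating matchings is used in [1, 2]. Our clusters, with four terminals behind one small cut, follow the $2\to3$ literal gadget of [1]. No result of those papers is used. We do not treat the flip-distance and minimum-degree problems, which [1] handles by adapting its gadgets.

**Tools.** Besides planar duality, we use three classical facts.

* **(F1)** Vertex cover is NP-complete on planar graphs [5]. We may assume that the graph is connected and has an edge. Indeed, adding a vertex adjacent to one vertex of each component and to a new leaf preserves planarity and raises the optimum by exactly one.
* **(F2)** A simple plane graph with $n$ vertices has a straight-line drawing with the same embedding on a $2n\times n$ grid, computable in polynomial time [4].
* **(F3)** Any two embeddings of a 2-connected simple graph in the sphere are related, up to homeomorphism, by a sequence of *Whitney flips* [10], [8, §2.6]. A flip takes a vertex cut $\{z,z'\}$ and a disc whose boundary meets the drawing exactly in $z$ and $z'$. It mirrors the contents of the disc, keeping $z$ and $z'$ fixed.

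## 2. Vertex cover as a problem about edge cuts

Fix a plane embedding of $\Gamma$. Let $v$ be a vertex with incident edges $e_1,\dots,e_d$ in cyclic order. Replace $v$ by a path
$$P_v=p_1\,q_1\,p_2\,q_2\cdots q_{d-1}\,p_d,$$
and attach $e_i$ to $p_i$. Doing this for every $v$ gives a connected plane graph $H$.

Every cycle of $H$ uses at least three edges of $\Gamma$, and these edges are pairwise disjoint in $H$. So every cycle of $H$ has length at least 6. Hence every edge cut of the dual $H^*$ has at least 6 edges.

Call the vertices of $H^*$ *base nodes* and its faces *rooms*. Each room contains one vertex of $H$ and is named after it. We obtain a loopless plane multigraph $M$ from $H^*$ in two steps.

1. For every edge $e$ of $H$, subdivide its dual edge by a node $m_e$, and replace one of the two halves by $k-2$ parallel edges. Then $m_e$ has degree $k-1$ and lies on exactly two rooms, those of the ends of $e$.
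2. If $e$ is an edge of $\Gamma$, put two new nodes, called *leaves*, in each of these two rooms. Join each of the four leaves to $m_e$ by $k-1$ parallel edges.

Parallel copies are drawn side by side. The faces of $M$ are therefore the rooms and the digons between parallel copies. The two nodes of such a digon also lie on a common room.

For an edge $e$ of $\Gamma$, the *cluster* of $e$ consists of its *centre* $m_e$ and the four leaves. The *terminals* are all leaves and all nodes $m_e$ with $e$ on a path $P_v$. A set of nodes is *weak* if it is a cluster or a single terminal. Write $\delta(X)$ for the set of edges with exactly one end in $X$. Every weak set $X$ has $|\delta(X)|=k-1$.

```
 +------m------+------+------m------+------+------m------+
 |     / \     |      |     / \     |      |     / \     |
 |   a1   b1   s1     t1  a2   b2   s2     t2  a3   b3   |
 |             |      |             |      |             |
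 +-------------+------+-------------+------+-------------+
       p1         q1        p2         q2        p3
```

*The rooms of a vertex of degree 3, with terminals named as in the proof of Lemma 4. Each unbroken stretch of wall stands for a base node. Each centre m has two more leaves above it, in a room of a neighbouring vertex.*

**Lemma 3.** *Let $S$ be a set of at most $k-1$ edges of $M$. Then $M-S$ is disconnected if and only if $S=\delta(X)$ for a weak set $X$. In that case its components are $X$ and the complement of $X$.*

*Proof.* Since $|S|\le4$ and $M$ contains a subdivision of $H^*$, all base nodes lie in one component of $M-S$. Any other component $X$ is either a single terminal, or a centre together with $j$ of its leaves. In the second case $|\delta(X)|=(5-j)(k-1)$. As $\delta(X)\subseteq S$, the set $X$ is weak and $S=\delta(X)$. Distinct weak sets have distinct sets $\delta(X)$, so there is at most one such component. The converse is clear. ∎

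A *link* is a pair of distinct nodes on a common face of $M$, or equivalently on a common room. It *covers* a set $X$ if exactly one of its ends is in $X$.

**Lemma 4.**

*(a) Any set of links that covers all weak sets has size at least $N+\operatorname{vc}(\Gamma)$.*

*(b) In polynomial time one can draw a set $Q$ of links in the faces of $M$, with no crossings, such that some $N+\operatorname{vc}(\Gamma)$ links of $Q$ cover all weak sets.*

*Proof.* Let $v$ be a vertex of $\Gamma$ of degree $d$. Let $a_i,b_i$ be the leaves in room $p_i$. For $i<d$, let $s_i$ and $t_i$ be the terminals belonging to the edges $p_iq_i$ and $q_ip_{i+1}$. The terminals on the rooms of $P_v$ form the sequence
$$T_v:\quad a_1,b_1,\;s_1,t_1,\;a_2,b_2,\;\dots,\;s_{d-1},t_{d-1},\;a_d,b_d,$$
and they lie on no other rooms. Room $q_i$ has the terminals $s_i,t_i$. Room $p_i$ has the terminals $t_{i-1},a_i,b_i,s_i$, where $t_0$ and $s_d$ are omitted. Note that $|T_v|=4d-2$ and that $N=\sum_v(2\deg v-1)$.

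(a) Let $L$ cover all weak sets. Assign each link of $L$ to one room on which both its ends lie, and let $L_v$ be the set of links assigned to rooms of $P_v$. Every terminal of $T_v$ is an end of a link in $L_v$. So $|L_v|\ge2d-1$, with equality only if $L_v$ is a perfect matching of $T_v$.

Such a matching is forced, from left to right. Suppose that $i=1$, or that $t_{i-1}$ is matched to $s_{i-1}$. Then $a_i$ and $b_i$ can be matched only to each other or to $s_i$. They cannot both be matched to $s_i$, so they are matched to each other. If $i<d$, the only partner left for $s_i$ is then $t_i$. Thus the matching consists of the links $a_ib_i$ and $s_it_i$, and it covers no cluster.

Let $U$ be the set of vertices $v$ with $|L_v|\ge2\deg v$. A link that covers the cluster of an edge $uv$ belongs to $L_u$ or $L_v$, so $u\in U$ or $v\in U$. Hence $U$ is a vertex cover, and $|L|\ge N+|U|$.

(b) For each $v$, choose base nodes $t_0$ on room $p_1$ and $s_d$ on room $p_d$; they may coincide. Put into $Q$ the $4d-1$ links between consecutive terms of the sequence $t_0,T_v,s_d$.

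Room $q_i$ receives one link. Room $p_i$ receives $t_{i-1}a_i$, $a_ib_i$ and $b_is_i$. Its two leaves are next to each other, so we may name them so that $t_{i-1},a_i,b_i,s_i$ occur in this order around the room. The three links can then be drawn without crossings.

Let $U$ be a minimum vertex cover. For $v\notin U$, take the $2d-1$ links $a_ib_i$ and $s_it_i$. For $v\in U$, take the $2d$ links $t_{i-1}a_i$ and $b_is_i$. Either choice covers every terminal of $T_v$. The second also covers the clusters of all edges at $v$. So these $N+|U|$ links cover all weak sets. ∎

## 3. From edge cuts to vertex cuts

The line graph turns edge cuts into vertex cuts by replacing each node with a clique on its incident edges. We do the same with a planar substitute for the clique.

Put a vertex, called a *joint*, in the middle of each edge of $M$. We identify the edge with its joint. Let $x$ be a node of $M$, and let $r\ge2$ be its degree. Replace $x$ and its $r$ half-edges by the following *piece* $B_x$, which includes the $r$ joints.

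* Take a *ring* of vertices $y_i$, $i\in\mathbb Z_{10r}$, with $y_i$ adjacent to $y_{i\pm1}$ and $y_{i\pm2}$. Draw it as two concentric cycles joined by a zigzag. The odd vertices are *inner* and the even vertices are *outer*.
* In the middle, put a *hub* adjacent to all inner vertices.
* Split the outer cycle into $r$ groups of five consecutive vertices. Following the cyclic order at $x$, join the $j$th joint to all vertices of the $j$th group.

Let $G$ be the resulting simple plane graph, viewed on the sphere. Each piece is a triangulated closed disc. Its boundary passes through its joints, with two ring vertices between each joint and the next. Different discs meet only in joints.

Call the faces of $G$ outside the discs *gaps*. They correspond to the faces of $M$, and $B_x$ borders a gap exactly when $x$ lies on the corresponding face.

**Lemma 5.** *Every piece is 5-connected.*

*Proof.* Delete a set $S$ of at most four vertices. The hub and the joints each have at least five neighbours on the ring. So it suffices to connect the surviving ring vertices.

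Walking along the ring, we can jump over a single deleted vertex. So we are done unless $S$ consists of two separate pairs of consecutive ring vertices. In that case the hub and all joints survive, and the surviving ring vertices form two intervals.

If both intervals contain an inner vertex, the hub connects them. Otherwise one interval is a single outer vertex. Only two outer vertices were deleted, so the joint adjacent to this vertex also has a neighbour in the other interval. ∎

**Lemma 6.** *The graph $G$ is $(k-1)$-connected. Its vertex cuts of size $k-1$ are the sets $\delta(X)$ with $X$ weak. Each leaves exactly two components, one formed by the pieces $B_x$ with $x\in X$ and one by the other pieces.*

*Proof.* Let $S$ be a set of at most $k-1$ vertices. By Lemma 5, each $B_x-S$ is connected. Two of these graphs intersect exactly when their nodes are joined in $M$ by an edge outside $S$. So the components of $G-S$ correspond to those of $M-(S\cap E(M))$. Now apply Lemma 3. ∎

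Lemma 6 gives the following criterion.

> $(*)$ $G+F$ is $k$-connected if and only if, for every weak set $X$, some edge of $F$ joins the two components of $G-\delta(X)$.

## 4. Proofs of the theorems

A geometric plane solution is valid in all five settings. A solution in any setting is an abstract solution or a topological 1-plane solution. So Theorem 2 follows from the three bounds below.

### Upper bound, geometric plane setting

Realize each link $xy\in Q$ as an edge between a ring vertex of $B_x$ and a ring vertex of $B_y$, following the drawing in Lemma 4(b). This gives a simple plane supergraph of $G$. Draw it with straight edges by (F2), and let $G$ inherit this drawing.

If a link covers $X$, then its edge joins the two components of $G-\delta(X)$. By Lemma 4(b) and $(*)$, some $N+\operatorname{vc}(\Gamma)$ of these segments make $G$ $k$-connected.

To obtain general position, let $n=|V(G)|$, scale the grid drawing by $\lambda=10n^3$, and move the $i$th vertex by $(i,i^2)$. After scaling, each vertex is at distance at least $\lambda/(3n)>3n^2$ from every non-incident edge. Each point moves by less than $3n^2/2$, so the embedding is preserved. Modulo $\lambda$, the orientation determinant of three vertices $h<i<j$ is now $(i-h)(j-h)(j-i)$. This lies strictly between $0$ and $\lambda$, so no three vertices are collinear.

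### Lower bound, topological 1-plane setting

Suppose that $G+F$ is $k$-connected, and that each edge of $F$ is drawn with at most one crossing with $G$.

Consider an edge $f\in F$ whose ends lie in no common piece. It cannot pass through a joint, so it meets a gap. It meets *only one* gap, because going from one gap to another means entering and leaving a disc, which takes two crossings.

Follow $f$ from this gap towards either end. After it last leaves the gap, it stays in one disc. So the ends of $f$ lie in pieces $B_x$ and $B_y$ that border the gap, and $xy$ is a link. Fix one such link for each such edge $f$.

An edge joining the two components of $G-\delta(X)$ has its ends in no common piece, and its link covers $X$. By $(*)$, the chosen links cover all weak sets. Lemma 4(a) gives $|F|\ge N+\operatorname{vc}(\Gamma)$.

### Lower bound, abstract setting

We claim that $G$ has only one embedding in the sphere, up to homeomorphisms and automorphisms of $G$. For $k\ge4$ there are no vertex cuts of size two, so this follows from (F3).

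Let $k=3$. By Lemma 6, a cut of size two is a pair of non-adjacent joints $\delta(X)=\{z,z'\}$ with $X$ weak, and it leaves two components. Up to a reflection of the whole sphere, a nontrivial flip at this cut mirrors the union of the pieces $B_x$ with $x\in X$.

This union is mirror-symmetric about an axis through $z$ and $z'$. Indeed, a piece drawn with regular spacing is symmetric about the axis through its hub and any one joint. This settles the case of a terminal. For a cluster, the cyclic order at the centre is: $z$, two leaves, $z'$, two leaves. The four leaf pieces are identical, so the reflection of the central piece extends to them.

A flip therefore only renames the vertices by an automorphism of $G$, and the claim follows from (F3).

Now let $G+F$ be planar and $k$-connected. By the claim, there is an automorphism $\sigma$ of $G$ such that $\sigma(F)$ can be added to our drawing of $G$ without crossings. Since $G+\sigma(F)$ is isomorphic to $G+F$, the previous bound gives $|F|\ge N+\operatorname{vc}(\Gamma)$. This proves Theorem 2. ∎

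### Proof of Theorem 1

Take an instance $(\Gamma,\kappa)$ of vertex cover as in (F1). Output the graph $G$ of Theorem 2 and the budget $\tau=N+\kappa$. The graph $G$ is $c$-connected for every $c<k$. In each setting it has a solution of size at most $\tau$ if and only if $\operatorname{vc}(\Gamma)\le\kappa$. So the problems are NP-hard.

They also lie in NP. A certificate is the set $F$, accompanied in the topological settings by the plane graph obtained by turning each crossing into a vertex. ∎

## 5. Any fixed number of crossings

A drawing is *$\ell$-plane* if every edge has at most $\ell$ crossings.

**Theorem 7.** *For every fixed $\ell\ge0$ and $2\le c<k\le5$, the $c\to k$ augmentation problem is NP-complete in the topological and geometric $\ell$-plane settings.*

*Proof.* Put $w=\max(5,\ell+1)$. Build the pieces with rings of $2wr$ vertices and groups of $w$ outer vertices. Lemmas 5 and 6, the upper bound and membership in NP hold with the same proofs. In the lower bound, we need only check again that a new edge cannot meet two gaps.

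If it does, some subarc runs through a piece $B_x$ between two boundary points that lie on different gaps. These points separate two joints $z,z'$ along the boundary of the disc. The piece contains $w$ edge-disjoint paths from $z$ to $z'$, of the form
$$z,\;y_{2i},\;y_{2i+1},\;\text{hub},\;y_{2j+1},\;y_{2j},\;z',$$
obtained by pairing the neighbours $y_{2i}$ of $z$ with the neighbours $y_{2j}$ of $z'$. The subarc meets each of these paths and passes through no vertex. So the new edge has at least $w>\ell$ crossings, a contradiction. ∎
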